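\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\distr}{\operatorname{dist}_r}

\title{Rank distance between unitary orbits of normal matrices\\
and the imbedding problem of Fan and Pall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For normal $n\times n$ matrices $A$ and $B$ we define an integer $D_r(A,B)$ by the way their eigenvalues are distributed along real algebraic curves, and we prove that
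$$
\min_{U\ {\rm unitary}}\rank(A-UBU^*)=D_r(A,B).
$$
We use this to solve the imbedding problem for normal matrices, which Fan and Pall settled in codimension one in 1957. A normal matrix of order $n-k$ is a compression of a normal matrix of order $n$ if and only if the two spectra interlace on a real plane curve of degree $k$. We also obtain a sharp bound for the total displacement of eigenvalues under a normal perturbation of rank $k$.
\end{abstract}

\section{Introduction}

Let $A\in M_n$ and $B\in M_{n-k}$ be complex matrices. One says that $B$ is \emph{imbeddable} in $A$ if $B=J^*AJ$ for an isometry $J:\C^{n-k}\to\C^n$. For normal matrices this relation depends only on the two spectra, and the imbedding problem is to describe it. Fan and Pall \cite{FP} showed that for Hermitian matrices it is equivalent to Cauchy's interlacing inequalities. They also solved the problem for normal matrices when $k=1$: after common eigenvalues are cancelled, the remaining ones must lie on a straight line and alternate along it. This result cannot be iterated, because there need not be a normal matrix of order $n-1$ between $A$ and $B$.

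For $k\ge2$ there are necessary conditions, due to Carlson and de S\'a \cite{CS} and to Queir\'o and Duarte \cite{QD}. These are interlacing inequalities for various linear orderings of the eigenvalues. The case of a scalar matrix $B$ is the theory of higher rank numerical ranges \cite{LS}, and normal compressions of order two are studied in \cite{HMP}. To our knowledge, no necessary and sufficient condition has been found, even for $k=2$.

We treat imbedding as a question about the distance between unitary orbits. Write $\U(A)$ for the unitary orbit of $A$. For normal $A,B\in M_n$ put
$$
\distr(\U(A),\U(B))=\min\{\rank(AU-UB): U\ {\rm unitary}\}.
$$
For Hermitian matrices this number was determined by Thompson \cite{Th}. Glebsky and Rivera \cite{GR} proved that, for normal matrices, it bounds the difference between the numbers of eigenvalues of $A$ and $B$ in any disc. They also showed that there is no other restriction for Hermitian or for unitary matrices. We shall see that for general normal matrices the disc condition is far from sufficient (see \ref{discs} below).

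Distances between unitary orbits have mostly been studied in the operator norm and the $2$-norm; see \cite{HW,BDM}, and \cite{Ja,Ta} for recent work. Our use of the Marriage Theorem parallels that of Hu and Lin \cite{HL} for the operator norm. They measure the distance by inequalities which compare the spectral multiplicities of two normal elements on every open set, allowing for a neighborhood of its boundary. A Marriage Theorem turns these inequalities into a pairing of the spectra, and the pairing is then implemented by a unitary. Our inequalities have a similar form, with a different allowance. For the rank, the right allowance is half the number of times the boundary crosses a fixed algebraic curve.

More precisely, let $p(z,\bar z)$ be a non-zero real-valued polynomial of degree at most $k$ in each of $z$ and $\bar z$. Its zero set, with multiple components repeated, is a finite graph on the Riemann sphere. Add the eigenvalues of $A$ and $B$ as vertices, and let $\mu_A,\mu_B$ be the counting measures of the eigenvalues. We define $D_r(A,B)$ to be the least $k$ for which there is such a $p$ with
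\begin{equation}\label{In1}
|\mu_A(S)-\mu_B(S)|\le\tfrac12|\partial S|
\end{equation}
for every set $S$ of vertices, where $|\partial S|$ is the number of edges leaving $S$. By the Marriage Theorem, \eqref{In1} holds exactly when the edges can be directed so that the eigenvalues of $A$ are the sources and those of $B$ are the sinks. We then say that the spectra \emph{interlace} on the curve. On a smooth curve this means that the eigenvalues which do not cancel alternate along each component. We prove (see \ref{MT1} below) that
\begin{equation}\label{In2}
\distr(\U(A),\U(B))=D_r(A,B).
\end{equation}

A compression of codimension $k$ may be regarded as a perturbation of rank $k$ which sends $k$ eigenvalues to infinity. Hence \eqref{In2} solves the imbedding problem: $B\in M_{n-k}$ is imbeddable in $A\in M_n$ if and only if the two spectra interlace on a real plane curve of degree $k$, with its $2k$ unbounded ends directed outwards (see \ref{MT2}). No assumption is made on the multiplicities of the eigenvalues or on the singularities of the curve. The line of Fan and Pall is the case $k=1$. For $k=2$ it is replaced by a hyperbola or a pair of lines. The curve has $k(k+3)/2$ parameters, however large $n$ is, and the eigenvalues often determine it (see \ref{generic}).

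Several of our tools come from elsewhere. That a finite rank condition attaches an algebraic curve to a pair of commuting operators is the starting point of Liv\v sic's theory \cite{LKMV}. The use of line bundles on a real Riemann surface to produce inner products and operators goes back to Vinnikov \cite{Vi} and to Alpay and Vinnikov \cite{AV}. Counting eigenvalues by the jumps of a branch of the argument of a determinant is the idea behind Krein's spectral shift function \cite{Kr}.

Section 2 contains the definitions and a cancellation lemma. In Section 3 we apply the Marriage Theorem to the graph of a curve. In Section 4 we construct a unitary from interlacing spectra, which gives the upper bound in \eqref{In2}, and in Section 5 we prove the lower bound. Section 6 treats the imbedding problem. In Section 7 we estimate how far a normal perturbation of given rank can move the eigenvalues.

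\section{Preliminaries}

\begin{df}\label{Dmult}
A \emph{multiset} is a finite sum of unit point masses $\delta_v$ on the Riemann sphere $\Ch=\C\cup\{\infty\}$. For a normal matrix $A$, denote by $\mu_A$ the multiset of its eigenvalues. If $A,B\in M_n$ are normal and $c\notin\spec(A)\cup\spec(B)$, then
$$
(A-c)^{-1}U-U(B-c)^{-1}=-(A-c)^{-1}(AU-UB)(B-c)^{-1}.
$$
Therefore
\begin{equation}\label{res}
\distr\big(\U((A-c)^{-1}),\U((B-c)^{-1})\big)=\distr(\U(A),\U(B)).
\end{equation}
\end{df}

\begin{df}\label{Dreal}
A \emph{real Riemann surface} is a compact connected Riemann surface $X$ with an antiholomorphic involution $\tau$. The fixed point set $X_\R$ is a finite disjoint union of analytic circles, called \emph{ovals}. Each point of $X_\R$ has a local coordinate $t$ with $t\circ\tau=\bar t$. For a meromorphic function $f$ put $f^\tau=\overline{f\circ\tau}$. We call $f$ \emph{real} if $f^\tau=f$, and similarly for differentials. Once the ovals are oriented, a non-zero real differential has a sign at all but finitely many points of $X_\R$.

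For a divisor $\Delta$, let $L(\Delta)$ be the space of meromorphic functions $f$ with $f=0$ or $\dv f\ge-\Delta$, and let $\ell(\Delta)$ be its dimension.
\end{df}

We need the following theorem of Witt \cite{Wi} (see also \cite{Kn}).

\begin{thm}\label{Witt}
Let $X$ be a real Riemann surface and let $F\subset X_\R$ be finite. Assign a sign to each component of $X_\R\setminus F$. Then some non-zero real meromorphic function has the assigned sign at all but finitely many points of $X_\R$.
\end{thm}

\begin{df}\label{Dcurve}
For $q\in\C[z,w]$ put $q^*(z,w)=\overline{q(\bar w,\bar z)}$. Let $\Pol_k$ be the set of non-zero polynomials $p=p^*$ of degree at most $k$ in each variable. For $p\in\Pol_k$ the function $p(z,\bar z)$ is real-valued. Put
$$
Z(p)=\{z\in\C: p(z,\bar z)=0\}.
$$

Let $q$ be an irreducible factor of $p$, of multiplicity $m_q$, which vanishes at infinitely many points $(z,\bar z)$. Then $q^*$ vanishes at the same points, so it is proportional to $q$, and we may assume that $q=q^*$. In particular $q$ has the same degree $k_q\ge1$ in both variables. Let $X_q$ be the compact Riemann surface of the curve $q(z,w)=0$. The involution $(z,w)\mapsto(\bar w,\bar z)$ makes it a real Riemann surface, and $z$ is a meromorphic function of degree $k_q$ on it.

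Let $X_1,\dots,X_s$ be a list containing $m_q$ copies of $X_q$ for each such $q$. We call these the \emph{surfaces of $p$}. Then
\begin{equation}\label{degsum}
\sum_{j=1}^s\deg(z|_{X_j})=\sum_q m_qk_q\le k.
\end{equation}
\end{df}

\begin{df}\label{Dgraph}
Let $p\in\Pol_k$. Call $z_0\in Z(p)$ \emph{regular} if $(z_0,\bar z_0)$ is a non-singular point of the reduced complex curve $p=0$. All but finitely many points of $Z(p)$ are regular. At a regular point exactly one irreducible factor $q$ vanishes. Since $q^*$ is also a factor and vanishes there, we may take $q=q^*$, and then $q(z,\bar z)$ has non-zero gradient at $z_0$. Thus $Z(p)$ is an analytic arc near $z_0$, and $p(z,\bar z)$ vanishes at $z_0$ to order exactly $m_q$. Exactly one point of $X_q$ lies over $(z_0,\bar z_0)$, and it belongs to an oval.

A finite set $V\subset\Ch$ is \emph{admissible} if it contains $\infty$, the non-regular points of $Z(p)$, and at least one value of $z$ on each oval of the surfaces of $p$. Then $Z(p)\setminus V$ consists of finitely many open arcs with ends in $V$. Along each arc $e$, the polynomial $p(z,\bar z)$ vanishes to a constant order $m(e)$.

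Let $\Gamma(p,V)$ be the graph with vertex set $V$ which has $m(e)$ parallel edges for each arc $e$. Loops and isolated vertices are allowed. Equivalently, the edges of $\Gamma(p,V)$ are the pieces into which $z^{-1}(V)$ cuts the ovals of $X_1,\dots,X_s$. In particular, every vertex has even degree. For $S\subset V$, let $|\partial S|$ be the number of edges with exactly one end in $S$.
\end{df}

\begin{df}\label{Dint}
Let $\mu$ and $\nu$ be multisets of the same total mass. We say that they \emph{interlace on $p$} if, for some admissible $V$ containing their supports, the edges of $\Gamma(p,V)$ can be directed so that
\begin{equation}\label{inter}
{\rm out}(v)-{\rm in}(v)=2\big(\mu(\{v\})-\nu(\{v\})\big)\quad\text{for all }v\in V.
\end{equation}
Here ${\rm out}(v)$ and ${\rm in}(v)$ count the edges which start and end at $v$. The condition persists when $V$ is enlarged.

For normal $A,B\in M_n$, define $D_r(A,B)$ to be the least $k\ge0$ for which there are $p\in\Pol_k$ and an admissible $V\supset\spec(A)\cup\spec(B)$ such that \eqref{In1} holds for all $S\subset V$.
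\end{df}

\begin{rem}\label{Mob}
Let $h(z)=(h_1z+h_2)/(h_3z+h_4)$ be a M\"obius transformation and let $p\in\Pol_k$. The formula
$$
p_h(z,\bar z)=|h_3z+h_4|^{2k}\,p\big(h(z),\overline{h(z)}\big)
$$
defines $p_h\in\Pol_k$. Apart from finitely many points, $h$ carries $Z(p_h)$ onto $Z(p)$ and preserves orders of vanishing. Hence $\mu,\nu$ interlace on $p_h$ if and only if $h_*\mu,h_*\nu$ interlace on $p$.
\end{rem}

\begin{lem}\label{cancel}
For normal matrices $A$ and $B$ of the same order, $\distr(\U(A),\U(B))$ depends only on $\mu_A-\mu_B$.
\end{lem}

\begin{proof}
It is enough to compare $A,B\in M_n$ with $A\oplus c,\,B\oplus c\in M_{n+1}$, where $c\in\C$. Adding $c$ clearly does not increase the distance.

Conversely, let $U\in M_{n+1}$ be a unitary such that
$$
E=\ker\big((A\oplus c)U-U(B\oplus c)\big)
$$
has codimension at most $k$. Choose $\gamma\in\C$ with $|\gamma|=1$, different from the last diagonal entry of $U$. For each $\xi\in\C^n$ there is then a unique $\lambda(\xi)\in\C$ such that
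$$
U(\xi,\lambda(\xi))=(U'\xi,\gamma\lambda(\xi))
$$
for some vector $U'\xi\in\C^n$. The maps $\lambda$ and $U'$ are linear, and comparing norms shows that $U'$ is unitary.

The vectors $\xi$ with $(\xi,\lambda(\xi))\in E$ form a subspace of codimension at most $k$ in $\C^n$. For these vectors,
$$
U(B\xi,c\lambda(\xi))=(AU'\xi,\gamma c\lambda(\xi)).
$$
By uniqueness, $\lambda(B\xi)=c\lambda(\xi)$ and $U'B\xi=AU'\xi$. Hence $\rank(AU'-U'B)\le k$.
\end{proof}

\section{Interlacing and the Marriage Theorem}

The next lemma is a case of Hakimi's orientation theorem \cite{Ha}. We include its derivation from the Marriage Theorem.

\begin{lem}\label{marr}
Let $\Gamma$ be a finite graph with vertex set $V$ in which all degrees are even. Let $\sigma:V\to\Z$ have sum zero, and write $\sigma(S)=\sum_{v\in S}\sigma(v)$. The edges can be directed so that ${\rm out}-{\rm in}=2\sigma$ if and only if
\begin{equation}\label{hall}
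|\sigma(S)|\le\tfrac12|\partial S|\quad\text{for all }S\subset V.
\end{equation}
\end{lem}

\begin{proof}
Necessity follows by summing over $S$. Assume \eqref{hall} and put
$$
t(v)=\tfrac12\deg(v)+\sigma(v).
$$
These are non-negative integers, and their sum is the number of edges. Make $t(v)$ copies of each vertex $v$, and allow an edge to marry any copy of either of its ends.

Let $F$ be a set of edges and let $S$ be the set of their ends. The number of edges with both ends in $S$ is $\frac12(\sum_{v\in S}\deg(v)-|\partial S|)$. So, by \eqref{hall},
$$
|F|\le\tfrac12\sum_{v\in S}\deg(v)-\tfrac12|\partial S|\le\sum_{v\in S}t(v).
$$
The Marriage Theorem gives a bijection between the edges and the copies. Direct each edge away from the vertex to which it is married. Then ${\rm out}(v)=t(v)$ and ${\rm in}(v)=\deg(v)-t(v)$, as required.
\end{proof}

\begin{cor}\label{DrInt}
For normal $A,B\in M_n$, the number $D_r(A,B)$ is the least $k$ such that $\mu_A$ and $\mu_B$ interlace on some $p\in\Pol_k$.
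\end{cor}

\begin{lem}\label{arcs}
Suppose that $\mu$ and $\nu$ interlace on $p$, with vertex set $V$. Orient the ovals of the surfaces of $p$. For a set $F$ of edges of $\Gamma(p,V)$, directed as the ovals are, let $d(F)$ be the function ${\rm out}-{\rm in}$ of $F$, regarded as a signed measure on $V$. Then there is a set $\Omega$ of edges such that
$$
d(\Omega)=\mu-\nu=-d(\Omega^c).
$$
\end{lem}

\begin{proof}
Let $\Omega$ consist of the edges on which the direction in \eqref{inter} agrees with that of the ovals. Then $d(\Omega)-d(\Omega^c)=2(\mu-\nu)$. Since the ovals are closed, $d(\Omega)+d(\Omega^c)=0$.
\end{proof}

\section{Rank distance for interlacing spectra}

\begin{lem}\label{RR}
Let $X$ be a real Riemann surface with oriented ovals, and let $\zeta$ be a non-constant meromorphic function of degree $k$ with no pole on $X_\R$. Let $I_1,\dots,I_N$ be disjoint closed arcs in $X_\R$, where $I_i$ runs from $\alpha_i$ to $\beta_i\ne\alpha_i$. Put
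$$
A={\rm diag}(\zeta(\alpha_1),\dots,\zeta(\alpha_N)),\qquad
B={\rm diag}(\zeta(\beta_1),\dots,\zeta(\beta_N)).
$$
Then there is a unitary $U\in M_N$ with $\rank(AU-UB)\le k$.
\end{lem}

\begin{proof}
Take any non-zero real differential and multiply it by a function given by \ref{Witt}. We obtain a real differential $\omega$ which, apart from finitely many points, is negative on $\bigcup I_i$ and positive on the rest of $X_\R$. Its order is odd at the points $\alpha_i,\beta_i$ and even at all other points of $X_\R$.

Write $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$. The divisor $\dv\omega+\alpha+\beta$ is invariant under $\tau$ and is even at every fixed point. Therefore there is a divisor $\Delta$ with
\begin{equation}\label{half}
\dv\omega+\alpha+\beta=\Delta+\tau\Delta.
\end{equation}
If $g$ is the genus of $X$, then $\deg\Delta=g-1+N$.

Let $P$ be one of the points $\alpha_i,\beta_i$. Choose a local coordinate $t$ centered at $P$, with $t\circ\tau=\bar t$, which increases along the oval. For $f\in L(\Delta)$ write
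$$
\omega=\big(c_Pt^{2\Delta(P)-1}+\cdots\big)dt,\qquad f=f_Pt^{-\Delta(P)}+\cdots,
$$
where the dots stand for terms of higher order. The signs of $\omega$ for small $t>0$ show that $c_{\alpha_i}<0<c_{\beta_i}$. Define linear maps $E_\alpha,E_\beta:L(\Delta)\to\C^N$ by
$$
E_\alpha f=\big(|c_{\alpha_i}|^{1/2}f_{\alpha_i}\big)_{i=1}^N,\qquad
E_\beta f=\big(|c_{\beta_i}|^{1/2}f_{\beta_i}\big)_{i=1}^N.
$$
By \eqref{half}, the differential $ff^\tau\omega$ has at most simple poles at the points $\alpha_i,\beta_i$ and no other poles. Its residue at such a point $P$ is $c_P|f_P|^2$. The residue theorem gives
\begin{equation}\label{isom}
\|E_\alpha f\|=\|E_\beta f\|\quad\text{for all }f\in L(\Delta).
\end{equation}
In particular, both maps have kernel $L(\Delta-\alpha-\beta)$.

By \eqref{half}, $\dv\omega-\Delta=\tau(\Delta-\alpha-\beta)$. The map $f\mapsto f^\tau$ therefore shows that $\ell(\dv\omega-\Delta)=\ell(\Delta-\alpha-\beta)$. By the Riemann--Roch theorem,
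$$
\ell(\Delta)-\ell(\Delta-\alpha-\beta)=\deg\Delta-g+1=N.
$$
So $E_\alpha$ and $E_\beta$ are surjective, and by \eqref{isom} there is a unitary $U$ with $UE_\beta=E_\alpha$.

Let $\Delta_\infty$ be the polar divisor of $\zeta$, which has degree $k$. Then $L(\Delta-\Delta_\infty)$ has codimension at most $k$ in $L(\Delta)$. For $f\in L(\Delta-\Delta_\infty)$ we have $\zeta f\in L(\Delta)$, and
$$
UBE_\beta f=UE_\beta(\zeta f)=E_\alpha(\zeta f)=AE_\alpha f=AUE_\beta f.
$$
Thus $AU-UB$ vanishes on a subspace of $\C^N$ of codimension at most $k$.
\end{proof}

\begin{thm}\label{upper}
Let $A,B\in M_n$ be normal, and suppose that $\mu_A$ and $\mu_B$ interlace on $p\in\Pol_k$. Then
$$
\distr(\U(A),\U(B))\le k.
$$
\end{thm}

\begin{proof}
Let $V$ be as in \ref{Dint} and let $\Omega$ be given by \ref{arcs}. Consider the union of the closures of the edges in $\Omega$, taken in the ovals of $X_1,\dots,X_s$. Its components are closed arcs or whole ovals. Discard the whole ovals, which contribute nothing to $d(\Omega)$. If the remaining arcs run from $\alpha_i$ to $\beta_i$, then
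\begin{equation}\label{ends}
\sum_i\delta_{z(\alpha_i)}-\sum_i\delta_{z(\beta_i)}=\mu_A-\mu_B.
\end{equation}

Choose $c\in\C\setminus(Z(p)\cup V)$ and put $\zeta=1/(z-c)$. On each $X_j$ this function has the same degree as $z$, and it has no pole on the ovals. Apply \ref{RR} to each $X_j$ which contains one of the arcs, and take the direct sum. By \eqref{degsum}, the matrices
$$
A_0={\rm diag}(\zeta(\alpha_i)),\qquad B_0={\rm diag}(\zeta(\beta_i))
$$
satisfy $\distr(\U(A_0),\U(B_0))\le k$. By \eqref{ends},
$$
\mu_{A_0}-\mu_{B_0}=\mu_{(A-c)^{-1}}-\mu_{(B-c)^{-1}}.
$$
The theorem follows from \ref{cancel} and \eqref{res}.
\end{proof}

\section{Lower bound}

Throughout this section $A,B\in M_n$ are normal and $\rank(A-B)\le k$. For $z\notin\spec(A)\cup\spec(B)$ consider the unitaries
$$
u_A(z)=(A-z)(A^*-\bar z)^{-1},\qquad u_B(z)=(B^*-\bar z)^{-1}(B-z),
$$
and put $W(z)=u_B(z)^*u_A(z)$. If $a_i$ and $b_i$ are the eigenvalues of $A$ and $B$, then
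\begin{equation}\label{detW}
\det W(z)=\prod_{i=1}^n\frac{a_i-z}{\overline{a_i-z}}\cdot\frac{\overline{b_i-z}}{b_i-z}.
\end{equation}

\begin{lem}\label{poly}
There are $p\in\Pol_k$ and an integer $\rho\ge0$ with the following property. If $z\notin\spec(A)\cup\spec(B)$ and $p(z,\bar z)$ vanishes to order $m\ge0$ at $z$, then
$$
\rho-m\le\rank(W(z)-1)\le\rho.
$$
\end{lem}

\begin{proof}
Put
$$
T(z,w)=B^*A-BA^*+z(A-B)^*-w(A-B).
$$
Then
$$
(B^*-\bar z)\big(u_A(z)-u_B(z)\big)(A^*-\bar z)
=(B^*-\bar z)(A-z)-(B-z)(A^*-\bar z)=T(z,\bar z).
$$
Hence $\rank(W(z)-1)=\rank T(z,\bar z)$. Let $\rho$ be the maximum of $\rank T(z,\bar z)$ over $z\in\C$. Choose a $\rho\times\rho$ minor $q$ of $T$ for which $q(z,\bar z)$ is not identically zero, with $q=1$ if $\rho=0$.

The coefficients of $z$ and of $w$ in $T$ have rank at most $k$. So $q$ has degree at most $k$ in each variable. At least one of $q+q^*$ and $i(q-q^*)$ is non-zero; call it $p$. Then $p\in\Pol_k$, and $p(z,\bar z)$ is a constant multiple of the real or the imaginary part of $q(z,\bar z)$.

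If $T(z,\bar z)$ has rank $\rho-l$ at some point, then every $\rho\times\rho$ minor vanishes there to order at least $l$. The same is then true of $p$, so $l\le m$.
\end{proof}

\begin{lem}\label{flow}
Let $p$ be as in \ref{poly}, and let $V\supset\spec(A)\cup\spec(B)$ be admissible. Direct the arcs of $Z(p)\setminus V$ arbitrarily. Then there are integers $j(e)$, one for each arc, such that $|j(e)|\le m(e)$ and
\begin{equation}\label{kirch}
\sum_{e\ {\rm starts\ at}\ v}j(e)-\sum_{e\ {\rm ends\ at}\ v}j(e)
=2\big(\mu_A(\{v\})-\mu_B(\{v\})\big)
\end{equation}
for every $v\in V\setminus\{\infty\}$.
\end{lem}

\begin{proof}
Let $G=\C\setminus(Z(p)\cup V)$. For $z\in G$ write the eigenvalues of $W(z)$ as $e^{i\theta_1},\dots,e^{i\theta_n}$ with $0\le\theta_l<2\pi$, and put
$$
\varphi(z)=\frac1{2\pi}\sum_{l=1}^n\theta_l.
$$
By \ref{poly}, the eigenvalue $1$ has constant multiplicity $n-\rho$ on $G$. Hence $\varphi$ is continuous on $G$. Moreover $e^{2\pi i\varphi}=\det W$.

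Let $z_0$ be a point of an arc $e$. Choose $0<\eta<\pi$ so that $W(z_0)$ has no eigenvalue $e^{i\theta}$ with $0<|\theta|\le\eta$. For $z$ near $z_0$ define $\psi(z)$ in the same way as $\varphi(z)$, but with the arguments taken in $(-\eta,2\pi-\eta)$. Then $\psi$ is continuous on a full neighborhood of $z_0$, and $e^{2\pi i\psi}=\det W$.

For $z\in G$ near $z_0$, the difference $\varphi(z)-\psi(z)$ is the number of eigenvalues of $W(z)$ with argument in $(-\eta,0)$. The number of eigenvalues with argument in $(-\eta,\eta)$ equals the multiplicity of $1$ in $W(z_0)$, which is at most $n-\rho+m(e)$ by \ref{poly}. Of these, $n-\rho$ are equal to $1$. Therefore
$$
\varphi(z)-\psi(z)\in\{0,1,\dots,m(e)\}.
$$
By continuity, $\varphi-\psi$ is constant on each side of $e$ near $z_0$. Let $j(e)$ be its value on the right minus its value on the left. Then $|j(e)|\le m(e)$. This number is unchanged if $\psi$ is replaced by another continuous local branch of $(2\pi)^{-1}\arg\det W$. So it is locally constant along $e$, and hence independent of $z_0$.

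Now fix $v\in V\setminus\{\infty\}$. The arcs are parametrized analytically by the ovals, up to and including their ends. A sufficiently small circle about $v$ therefore crosses each end of an arc at $v$ exactly once, transversally, and meets $Z(p)$ nowhere else. Follow $\varphi$ once counterclockwise around this circle. The sum of its continuous variations is the winding number of $\det W$, which is $2(\mu_A(\{v\})-\mu_B(\{v\}))$ by \eqref{detW}. It jumps by $-j(e)$ across an arc starting at $v$, and by $j(e)$ across an arc ending at $v$. The total change is zero, which is \eqref{kirch}.
\end{proof}

\begin{thm}\label{MT1}
Let $A,B\in M_n$ be normal and let $k\ge0$. The following are equivalent.

{\rm (1)} There is a unitary $U$ with $\rank(A-UBU^*)\le k$.

{\rm (2)} $D_r(A,B)\le k$.

{\rm (3)} $\mu_A$ and $\mu_B$ interlace on some $p\in\Pol_k$.

\noindent In particular, $\distr(\U(A),\U(B))=D_r(A,B)$.
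\end{thm}

\begin{proof}
By \ref{DrInt}, (2) and (3) are equivalent, and by \ref{upper}, (3) implies (1).

Assume (1). We may suppose that $\rank(A-B)\le k$. Let $p$, $V$ and $j$ be as in \ref{flow}. If $S\subset V\setminus\{\infty\}$, sum \eqref{kirch} over $v\in S$. Arcs with both ends in $S$ cancel, and we obtain
$$
2|\mu_A(S)-\mu_B(S)|\le|\partial S|.
$$
If $\infty\in S$, apply this to $V\setminus S$ and use $\mu_A(V)=\mu_B(V)$. This proves (2).
\end{proof}

\section{Normal compressions}

\begin{lem}\label{compr}
Let $A\in M_n$ and $B\in M_{n-k}$ be normal, and let $c\notin\spec(A)\cup\spec(B)$. Put $R=(A-c)^{-1}$ and $R'=(B-c)^{-1}\oplus0_k$. Then $B$ is imbeddable in $A$ if and only if $\distr(\U(R),\U(R'))\le k$.
\end{lem}

\begin{proof}
Let $P$ be the projection of $\C^n$ onto $H=\C^{n-k}\oplus0$. Since $A$ may be replaced by any unitary conjugate, it suffices to show that $PA|_H=B$ if and only if $\rank(R-R')\le k$.

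Suppose that $PA|_H=B$. For $\xi\in H$ put $v=(A-c)\xi$. Then $Pv=(B-c)\xi$, so $Rv=\xi=R'v$. These vectors $v$ form a subspace of dimension $n-k$.

Conversely, suppose that $E=\ker(R-R')$ has dimension at least $n-k$. The map $R$ is injective and $RE=R'E\subset H$, so $RE=H$. Given $\xi\in H$, write $\xi=Rv=R'v$. Then $P(A-c)\xi=Pv=(B-c)\xi$.
\end{proof}

A non-zero real polynomial in $s={\rm Re}\,z$ and $t={\rm Im}\,z$ of total degree at most $k$ is an element of $\Pol_k$. So \ref{Dint} applies to real plane curves, with their components counted with multiplicity.

\begin{thm}\label{MT2}
Let $1\le k<n$, and let $A\in M_n$ and $B\in M_{n-k}$ be normal. Then $B$ is imbeddable in $A$ if and only if $\mu_A$ and $\mu_B+k\delta_\infty$ interlace on a real plane curve of degree $k$. In that case the curve has exactly $2k$ unbounded ends, counted with multiplicity, and all of them are directed towards infinity.
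\end{thm}

\begin{proof}
With the notation of \ref{compr}, the map $z\mapsto1/(z-c)$ carries $\mu_A$ to $\mu_R$ and $\mu_B+k\delta_\infty$ to $\mu_{R'}$. By \ref{compr}, \ref{MT1} and \ref{Mob}, $B$ is imbeddable in $A$ if and only if $\mu_A$ and $\mu_B+k\delta_\infty$ interlace on some $p\in\Pol_k$. It remains to determine the total degree and the ends of such a polynomial $p=\sum c_{il}z^iw^l$.

By \eqref{inter}, ${\rm in}(\infty)-{\rm out}(\infty)=2k$. Each pole of $z$ on an oval accounts for two ends at $\infty$. By \eqref{degsum} there are at most $k$ such poles on the surfaces of $p$. Hence there are exactly $k$ of them, and all $2k$ ends are directed towards $\infty$. The same count shows that $p\notin\Pol_{k-1}$, so the total degree of $p$ is at least $k$.

At these $k$ points we also have $w=\infty$. They therefore give $k$ branches through the origin, counted with multiplicity, of the complex curve
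$$
z^kw^kp(1/z,1/w)=\sum c_{il}z^{k-i}w^{k-l}=0.
$$
The multiplicity of a plane curve at a point is at least the number of its branches there. Hence $c_{il}=0$ whenever $2k-i-l<k$. Thus $p$ has total degree exactly $k$.
\end{proof}

\begin{rem}
For $k=1$, \ref{MT2} is the theorem of Fan and Pall. If the curve is the real axis taken $k$ times, the condition says that
$$
0\le\mu_A((-\infty,s])-\mu_B((-\infty,s])\le k\quad\text{for all }s\in\R,
$$
which are Cauchy's inequalities.
\end{rem}

Let $C$ be a line or a branch of a hyperbola. Call a signed measure \emph{alternating on $C$} if it has the form
$$
\delta_{v_0}-\delta_{v_1}+\delta_{v_2}-\cdots+\delta_{v_{2m}}\qquad(m\ge0),
$$
where $v_0,\dots,v_{2m}$ are distinct points, listed in their order along $C$.

\begin{cor}\label{conic}
Let $A\in M_n$ and $B\in M_{n-2}$ be normal. Then $B$ is imbeddable in $A$ if and only if $\mu_A-\mu_B=\sigma_1+\sigma_2$, where $\sigma_j$ is alternating on $C_j$, and $C_1,C_2$ are either the two branches of a hyperbola or two lines, possibly equal.
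\end{cor}

\begin{proof}
A real conic with four unbounded ends, counted with multiplicity, is a hyperbola or a pair of lines. Direct the pieces of $C_j$ so that both ends point outwards. The sources and sinks then alternate, beginning and ending with a source, and every alternating measure arises in this way. Now apply \ref{MT2}.
\end{proof}

\begin{rem}
Consider the example, going back to \cite{FP}, in which
$$
A={\rm diag}(0,1,i,1+i),\qquad B=\tfrac1{10}{\rm diag}(5+2i,\,5+8i).
$$
The six eigenvalues lie on the hyperbola $25(2t-1)^2-16(2s-1)^2=9$. On each branch one eigenvalue of $B$ lies between two eigenvalues of $A$, so $B$ is imbeddable in $A$. If there were a normal matrix of order three between $A$ and $B$, the case $k=1$ would put these six points on two lines. That is impossible on a hyperbola.
\end{rem}

\begin{cor}\label{generic}
Let $A\in M_n$ and $B\in M_{n-k}$ be normal, and let $F$ be the support of $\mu_A-\mu_B$.

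{\rm (1)} If $B$ is imbeddable in $A$, then $F$ lies on a real plane curve of degree $k$. So, if the eigenvalues of $A$ are distinct and in general position, at most $k(k+3)/2$ of them fail to be eigenvalues of $B$.

{\rm (2)} Suppose that more than $k^2$ points of $F$ lie on an irreducible real plane curve $C$ of degree $k$. Then $B$ is imbeddable in $A$ if and only if $\mu_A$ and $\mu_B+k\delta_\infty$ interlace on $C$.
\end{cor}

\begin{proof}
By \eqref{inter}, no point of $F$ is an isolated vertex. So $F$ lies on the curve given by \ref{MT2}. A curve of degree $k$ contains at most $k(k+3)/2$ points in general position, which proves (1). In (2), B\'ezout's theorem shows that the curve in \ref{MT2} can only be $C$.
\end{proof}

\section{Spectral variation}

We first show that counting eigenvalues in discs does not determine the rank distance, even up to a constant factor.

\begin{cor}\label{discs}
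For every $n$ there are normal $A,B\in M_n$ such that $|\mu_A(O)-\mu_B(O)|\le3$ for every disc $O$, while
$$
\distr(\U(A),\U(B))\ge\sqrt{2n+1}-1.
$$
\end{cor}

\begin{proof}
Choose $n$ points, no four of which lie on a circle or a line. They have disjoint neighborhoods $O_1,\dots,O_n$, which are small open discs, such that no circle meets four of them. Let $k$ be the largest integer with $(k+1)^2\le2n$.

The real vector space $\Pol_k\cup\{0\}$ has dimension $(k+1)^2$, and no element of $\Pol_k$ vanishes on an open set. So we can choose distinct points $a_i,b_i\in O_i$, one at a time, such that no $p\in\Pol_k$ vanishes at all $2n$ of them. Put $A={\rm diag}(a_i)$ and $B={\rm diag}(b_i)$. By \ref{MT1}, the rank distance is at least $k+1$, and $(k+2)^2\ge2n+1$.

Finally, the pair $a_i,b_i$ contributes to $\mu_A(O)-\mu_B(O)$ only if the boundary of $O$ meets $O_i$. This happens for at most three values of $i$.
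\end{proof}

Identify $\Ch$ with the unit sphere by stereographic projection, and let $d_S$ be the geodesic distance.

\begin{thm}\label{MT3}
Let $A,B\in M_n$ be normal with $\rank(A-B)\le k$. Then the eigenvalues can be numbered so that
\begin{equation}\label{sph}
\sum_{i=1}^nd_S(a_i,b_i)\le\pi k.
\end{equation}
In particular, if $\|A\|,\|B\|\le1$, then
\begin{equation}\label{euc}
\sum_{i=1}^n|a_i-b_i|\le\pi k.
\end{equation}
For every $k\ge1$, the constant $\pi$ in both inequalities is the best one that does not depend on $n$.
\end{thm}

\begin{proof}
By \ref{MT1}, the spectra interlace on some $p\in\Pol_k$. The restriction of $p$ to the unit circle is a trigonometric polynomial of degree at most $k$. Unless it is zero, it has at most $2k$ zeros, counted with multiplicity. By \ref{Mob}, all but finitely many great circles therefore meet the edges of $\Gamma(p,V)$ at most $2k$ times.

Crofton's formula says that the length of a curve on the unit sphere is $\pi$ times its mean number of intersections with a great circle. So the edges have total length at most $2\pi k$.

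Let $\Omega$ be as in \ref{arcs}. Both $\Omega$, and $\Omega^c$ with its directions reversed, are directed graphs with ${\rm out}-{\rm in}=\mu_A-\mu_B$. One of them has total length at most $\pi k$. It contains edge-disjoint directed paths which pair the positive part of $\mu_A-\mu_B$ with the negative part. Pair the common eigenvalues with each other. This gives \eqref{sph}. For $|a|,|b|\le1$ we have
$$
d_S(a,b)\ge\frac{2|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}}\ge|a-b|,
$$
so \eqref{euc} follows.

For sharpness, let $A$ have each $N$-th root of unity as an eigenvalue of multiplicity $k$. The spectra of $A$ and $e^{\pi i/N}A$ interlace on $(1-zw)^k$. By \ref{upper}, some unitary conjugate $B$ of $e^{\pi i/N}A$ satisfies $\rank(A-B)\le k$. For every numbering of the eigenvalues,
$$
\sum_i|a_i-b_i|\ge2kN\sin(\pi/2N),
$$
and the right side tends to $\pi k$ as $N\to\infty$.
\end{proof}

\begin{rem}
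Under the hypotheses of \eqref{euc}, the Hoffman--Wielandt inequality \cite{HW} gives the bound $2\sqrt{nk}$, which grows with $n$. We do not know whether the right side of \eqref{euc} can be replaced by a universal multiple of the trace norm of $A-B$.
\end{rem}

\end{document}
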